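# Two trefoils generate a free group: a short proof that the equivariant concordance group is not solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Prisa and Framba proved that the equivariant concordance group of strongly invertible knots and the concordance group of 2-string links are not solvable. Their proof depends on Brown's theorem on mixed Tate motives. We give an elementary proof that uses Stallings' theorem, one diagram with three crossings, and two $2\times2$ matrices. It shows more: these groups contain non-abelian free groups. This confirms a conjecture of Alfieri and Boyle.

## 1. Introduction

We consider the following groups.

- $\widetilde{\mathcal C}$ is Sakuma's equivariant concordance group of directed strongly invertible knots [Sak].
- $\Theta$ is Taniyama's cobordism group of theta curves [T].
- $\mathcal C(n)$ is the concordance group of $n$-string links, and $\mathcal P(n)$ is its subgroup of pure braids.
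- $\mathcal C_u(2)\subset\mathcal C(2)$ consists of the classes of string links with unknotted first strand, and $\mathcal C_0(2)\subset\mathcal C_u(2)$ of those with linking number zero.

**Known results.** Meilhan and Yasuhara [MY] showed that $\mathcal C(2)$ is not abelian. Kuzbary [K] showed the same for $\mathcal C(n)/\langle\langle\mathcal P(n)\rangle\rangle$, and Di Prisa [D] for $\widetilde{\mathcal C}$. Di Prisa and Framba [DF] then proved that none of the groups in the theorem below is solvable.

Their proof, the only one I know of, has two parts. First, they use realization theorems of Habegger–Lin and Cochran for Milnor invariants to identify a graded Lie ring of $\mathcal C_u(2)$ with the Lie ring of special derivations. Second, they show that this Lie ring is not solvable. For this they use the Alekseev–Torossian embedding of the Grothendieck–Teichmüller Lie algebra [AT] and Brown's theorem [B] that the latter contains a free Lie algebra.

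Alfieri and Boyle [AB, §1] conjectured that $\widetilde{\mathcal C}$ contains $\mathbb Z*\mathbb Z$. This is left open in [DF], and I know of no later solution.

**Theorem.** *Each of the groups*
$$\widetilde{\mathcal C},\qquad \Theta,\qquad \mathcal C_0(2)\subset\mathcal C_u(2)\subset\mathcal C(2),\qquad \mathcal C(n)/\langle\langle\mathcal P(n)\rangle\rangle\quad(n\ge2)$$
*contains a free group of rank two. In particular, none of them is solvable. In $\widetilde{\mathcal C}$, the two free generators can be taken to be a strongly invertible trefoil with its two choices of half-axis.*

**What is new.** The free subgroups are new, and so is the proof of non-solvability. It needs no Lie algebras, no realization theorems, and no result of [DF]. Besides textbook topology, it uses two classical facts.

- **Stallings [St].** A map of connected complexes that is bijective on $H_1(\,\cdot\,;\mathbb Z)$ and onto on $H_2(\,\cdot\,;\mathbb Z)$ induces isomorphisms on all the quotients $\pi_1/\gamma_n\pi_1$ by terms of the lower central series.
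- **Nielsen [LS, §I.4].** An automorphism of the free group of rank two that acts trivially on its abelianization is inner.

The argument runs as follows. Theta curves act on pairs of elements of any pro-nilpotent group (§2). We read off this action for two theta curves (§3). On suitable pairs of affine maps the two actions are linear, and their matrices generate a free group (§4). The theorem follows (§5).

**Borrowed ideas.** The passage between knots, theta curves and string links is the one used in [DF]. The action in §2 is a form of the Artin representation of Habegger and Lin [HL]. Representations into $p$-groups are a standard tool in link concordance; see [CF]. The matrices in §4 are a twisted analogue of the Gassner representation [KLW]. The final ping-pong step is the usual proof of Sanov's theorem [San].

## 2. Theta curves act on pairs

A *theta curve* $\theta\subset S^3$ is an embedded graph with two vertices $v_0,v_1$ and three edges $e_1,e_2,e_3$, each oriented from $v_0$ to $v_1$. To form the *vertex sum* $\theta\theta'$, remove small balls about $v_1\in\theta$ and $v_0\in\theta'$, and glue the remaining pieces so that the labels match.

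A *homology cobordism* between $\theta$ and $\theta'$ is a pair $(W,Z)$ with the following properties.

- $W$ is a compact oriented 4-manifold with $\partial W=S^3\sqcup-S^3$, and both inclusions $S^3\to W$ are isomorphisms on integral homology.
- $Z\cong\theta\times I$ is properly embedded in $W$ and joins $\theta$ to $\theta'$, respecting labels.
- $Z$ is locally flat. Along each arc $v_k\times I$, this means that there is a neighbourhood $(B^3,Y)\times I$, where $Y$ is the cone on three points.

The group $\Theta$ consists of theta curves modulo cobordisms with $W=S^3\times I$, under vertex sum.

Let $\Gamma$ be an inverse limit of nilpotent groups. A homomorphism to a nilpotent group factors through a lower central quotient. Passing to the limit, Stallings' theorem gives:

> **(S)** If a map $A\to X$ of connected complexes is bijective on $H_1$ and onto on $H_2$, then $\operatorname{Hom}(\pi_1X,\Gamma)\to\operatorname{Hom}(\pi_1A,\Gamma)$ is a bijection.

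Let $R$ be the set of pairs of elements of $\Gamma$ up to simultaneous conjugation. We write $[x,y]\in R$ for the class of $(x,y)$. Square brackets never denote commutators.

Let $P_k\subset S^3\setminus\theta$ be a small thrice-punctured sphere about $v_k$. The positive meridians of the three edges give classes $\mu_1,\mu_2,\mu_3\in H_1(P_k)$ with sum zero. A *meridian basis* at $v_k$ is a free basis $(x,y)$ of $\pi_1P_k$ with homology classes $(\mu_1,\mu_2)$. By Nielsen's theorem it is unique up to simultaneous conjugation. So each homomorphism $f\colon\pi_1(S^3\setminus\theta)\to\Gamma$ determines two elements
$$f_k=[f(x),f(y)]\in R,\qquad k=0,1.$$

**Lemma 1.** *There is a unique permutation $\Phi_\theta$ of $R$ such that $\Phi_\theta(f_1)=f_0$ for all $f$. It satisfies $\Phi_{\theta\theta'}=\Phi_\theta\circ\Phi_{\theta'}$, and it is invariant under homology cobordism.*

*Proof.* By Alexander duality, $H_2(S^3\setminus\theta)=0$ and $H_1(S^3\setminus\theta)$ has basis $\mu_1,\mu_2$. So (S) applies to both inclusions $P_k\subset S^3\setminus\theta$. Hence each map $f\mapsto f_k$ is a bijection from conjugacy classes of homomorphisms onto $R$. This defines $\Phi_\theta$.

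For the product formula, restrict a homomorphism for $\theta\theta'$ to the two summands. The two restrictions agree on the punctured sphere along which the summands are glued.

Now let $(W,Z)$ be a homology cobordism, with $\theta\subset\partial_0W$ and $\theta'\subset\partial_1W$. The space $Z\cup\partial_1W$ deformation retracts to $\partial_1W$, so duality gives
$$H_i(W\setminus Z,\ \partial_0W\setminus\theta)\cong H^{4-i}(W,\ Z\cup\partial_1W)\cong H^{4-i}(W,\partial_1W)=0 .$$
By (S), every $f$ for $\theta$ extends to $\pi_1(W\setminus Z)$. The extension restricts to a homomorphism $f'$ for $\theta'$. The product neighbourhood of $v_k\times I$ carries a meridian basis for $\theta$ to one for $\theta'$. Thus $f_k=f'_k$ for $k=0,1$, and so $\Phi_\theta=\Phi_{\theta'}$. ∎

## 3. A theta curve with three crossings

Let $\alpha$ be the theta curve drawn below. At each crossing, the strand running from upper left to lower right passes over. The edge $e_3$ passes through the point at infinity and has no crossings.

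```
                   | e3
  +--------------- v0 --------------+
  |                                 |
  +- w1 -\ /- w2 -\ /- w3 -\ /- w4 -+
          \        \        \
  +- w0 -/ \- w1 -/ \- w2 -/ \- w3 -+
  |                                 |
  +--------------- v1 --------------+
                   | e3
```

Thus $\alpha$ is the closure of the 2-braid $\sigma_1^3$, with a rung $e_3$ joining the two closing strands. The edge $e_1$ consists of the arcs $w_4,w_2,w_0$ and runs through the braid from right to left. The edge $e_2$ consists of $w_1,w_3$ and runs from left to right.

Let $\beta$ be the same graph with the labels $e_1$ and $e_3$ exchanged. Every crossing in the diagram involves $e_2$. Therefore **the circle $e_1\cup e_3$ is unknotted in both $\alpha$ and $\beta$.**

Define $\tau\colon R\to R$ by $\tau[x,y]=[(xy)^{-1},y]$. This is an involution, because $\tau^2[x,y]=[y^{-1}xy,y]=[x,y]$.

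**Lemma 2.** *We have $\Phi_\beta=\tau\Phi_\alpha\tau$, and for all $g,h\in\Gamma$,*
$$\Phi_\alpha\big[\,g^{-1}(hgh^{-1})g,\ h\,\big]=\big[\,g(h^{-1}gh)g^{-1},\ h\,\big].\tag{1}$$

*Proof.* If $(x,y)$ is a meridian basis for $\alpha$, then $((xy)^{-1},y)$ is one for $\beta$, since $\mu_3=-\mu_1-\mu_2$. This proves the first claim.

Let $w_i$ also denote the Wirtinger generator of the arc $w_i$, with both braid strands oriented from left to right. The crossing relations are
$$w_0w_1=w_1w_2=w_2w_3=w_3w_4 .$$
The two vertex relations express a meridian of $e_3$ as $w_0^{-1}w_3$ and as $w_1w_4^{-1}$. These two words are already equal, since $w_0w_1=w_3w_4$. So $\pi_1(S^3\setminus\alpha)$ is free on $g=w_2^{-1}$ and $h=w_1$, and we may send these to arbitrary elements of $\Gamma$.

Meridian bases at $v_1$ and at $v_0$ are, respectively,
$$(w_0^{-1},w_3)=(hgh^{-1},\ ghg^{-1}),\qquad (w_4^{-1},w_1)=(gh^{-1}ghg^{-1},\ h).$$
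Conjugating the first pair by $g^{-1}$ gives (1). ∎

## 4. Two matrices

Let $\mathbb Z_2$ be the ring of 2-adic integers. Let $Q\subset GL_2(\mathbb Z_2)$ be the group of all matrices congruent modulo 2 to $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Note that a sum of three elements of $Q$, with any signs, lies in $Q$.

From now on, $\Gamma$ is the group of affine maps
$$p\mapsto qp+m\qquad(q\in Q,\ m\in\mathbb Z_2^2)$$
of $\mathbb Z_2^2$. It is the inverse limit of its reductions modulo $2^n$. These are finite 2-groups, hence nilpotent, so §§2–3 apply.

**Proposition 3.** *The permutations $\Phi_\alpha$ and $\Phi_\beta$ freely generate a free group.*

*Proof.* **Step 1: on anticommuting pairs the action is linear.** For $a,b\in Q$ with $ab=-ba$, and $m\in\mathbb Z_2^2$, put
$$\langle a,b;m\rangle=[\,p\mapsto ap+m,\ \ p\mapsto bp\,]\in R .$$
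Given $d\in\mathbb Z_2^2$, take $g(p)=a(d-p)$ and $h(p)=bp$. Then $g^{-1}(p)=d-a^{-1}p$ and $h^{\pm1}gh^{\mp1}(p)=a(p-b^{\pm1}d)$. Therefore
$$\begin{aligned}
g^{-1}(hgh^{-1})g\,(p)&=ap+(1-a+b)\,d,\\
g(h^{-1}gh)g^{-1}(p)&=ap-a^2(1-a^{-1}-b^{-1})\,d .
\end{aligned}$$
The linear map $-a^2\in Q$ commutes with $a$ and $b$, so a simultaneous conjugation removes the factor $-a^2$. Thus (1) becomes
$$\Phi_\alpha\langle a,b;m\rangle=\langle a,b;Um\rangle,\qquad U=U_{a,b}=(1-a^{-1}-b^{-1})(1-a+b)^{-1}\in Q.\tag{2}$$

The matrix $c=(ab)^{-1}$ also anticommutes with $b$, and $\tau\langle a,b;m\rangle=\langle c,b;-cm\rangle$. Applying (2) to the pair $(c,b)$ gives
$$\Phi_\beta\langle a,b;m\rangle=\langle a,b;Vm\rangle,\qquad V=c^{-1}U_{c,b}\,c=(1-c^{-1}+b^{-1})(1-c-b)^{-1}\in Q.\tag{3}$$

**Step 2: a relation forces a matrix to be scalar.** For a positive odd integer $s$, take
$$a=\begin{pmatrix}0&1\\ s&0\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\ -s&0\end{pmatrix},\qquad c^{-1}=ab=-ba=\begin{pmatrix}-s&0\\0&s\end{pmatrix}.$$
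Then (2) and (3) read
$$U(s)=\begin{pmatrix}1&0\\2s-2&1\end{pmatrix},\qquad
V(s)=\begin{pmatrix}1+s&-s^{-1}\\1&1-s\end{pmatrix}\begin{pmatrix}1+s^{-1}&-1\\ s&1-s^{-1}\end{pmatrix}^{-1}.\tag{4}$$

Suppose that $\langle a,b;m\rangle=\langle a,b;m'\rangle$, with conjugating map $p\mapsto qp+u$. Then $q$ commutes with $a+b$ and $a-b$. These are nonzero multiples of the two off-diagonal matrix units, so $q$ is scalar. Also $bu=u$, and $b^2=-s$ then forces $u=0$. Hence $m'=qm$ is a scalar multiple of $m$.

Now let $r$ be a word in two letters with $r(\Phi_\alpha,\Phi_\beta)=\mathrm{id}$. By the last paragraph, every nonzero vector is an eigenvector of $r(U(s),V(s))$, so this matrix is scalar. This holds for infinitely many $s$, and the entries are rational functions of $s$ with rational coefficients. So $r(U(s),V(s))$ is scalar for every complex $s$ at which the matrices in (4) are defined and invertible.

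**Step 3: ping-pong.** Take $s=\omega$, where $\omega^2+\omega+1=0$. Both factors of $V$ in (4) then have determinant 1, and
$$U=\begin{pmatrix}1&0\\2\omega-2&1\end{pmatrix},\qquad V=\begin{pmatrix}-2\omega^2&1-\omega^2\\1-\omega&-2\omega\end{pmatrix}.$$
For the basis $\xi=(0,\ \omega^2-\omega)^T$, $\eta=(\omega,\ 1)^T$ we have
$$U\xi=\xi,\qquad U\eta=\eta+2\xi,\qquad V\xi=\xi-3\eta,\qquad V\eta=\eta .$$
In this basis, therefore,
$$U=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\-3&1\end{pmatrix}.$$

Let these matrices act on $t\in\mathbb R\cup\{\infty\}$ by Möbius transformations. Then $U$ adds $2$ to $t$, and $V$ subtracts $3$ from $1/t$. So nonzero powers of $U$ send $\{|t|<1\}$ into $\{|t|>1\}$, and nonzero powers of $V$ send $\{|t|>1\}$ into $\{|t|<1\}$.

Every nontrivial reduced word is conjugate to one that begins and ends with a nonzero power of $U$. Such a word sends $\{|t|<1\}$ into $\{|t|>1\}$, so its matrix is not scalar. Hence $r$ is trivial. ∎

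## 5. Proof of the theorem

By Proposition 3, it suffices to map each group homomorphically to the permutations of $R$ so that $\Phi_\alpha$ and $\Phi_\beta$ lie in the image. Any preimages of these two permutations then freely generate a free group.

### Theta curves

Lemma 1 gives the required homomorphism on $\Theta$.

### Strongly invertible knots

A directed strongly invertible knot is a knot $K$, together with a half-turn $\rho$ of $S^3$ that preserves $K$ and reverses its orientation, and an oriented component of $\operatorname{Fix}\rho\setminus K$, called the half-axis.

The quotient $\theta(K)=(K\cup\operatorname{Fix}\rho)/\rho$ is a theta curve in $S^3/\rho\cong S^3$. Its edge $e_1$ is the image of the chosen oriented half-axis, $e_2$ is $K/\rho$, and $e_3$ is the image of the other half-axis. By definition, the equivariant connected sum descends to the vertex sum.

We check that $\Phi_{\theta(K)}$ is a concordance invariant. An equivariant concordance is a smooth annulus $C\subset S^3\times I$ that is invariant under a smooth involution $\rho$ extending the given ones. The involution need not be the standard one. Its fixed set is an annulus $F$. The two chosen half-axes are required to lie in one component of $F\setminus C$, with compatible orientations.

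The involution reflects each boundary circle of $C$, so it acts on $C$ as a reflection in two spanning arcs. These arcs cut $F$ into two discs, and $C/\rho$ is a third disc. Thus $Z=(C\cup F)/\rho$ is a copy of $\theta\times I$ that respects labels. It is locally flat in the oriented 4-manifold $W=(S^3\times I)/\rho$, by the equivariant tubular neighbourhood theorem.

Every loop in $W$ based at a branch point lifts to a loop in $S^3\times I$, so $W$ is simply connected. Also $2\chi(W)=\chi(S^3\times I)+\chi(F)=0$. Capping $W$ with two balls therefore gives a closed simply connected 4-manifold with Euler characteristic 2, which is a homology sphere. So $(W,Z)$ is a homology cobordism.

By Lemma 1, $K\mapsto\Phi_{\theta(K)}$ is a homomorphism on $\widetilde{\mathcal C}$.

The circle $e_1\cup e_3\subset\alpha$ is unknotted, so the double cover branched over it is $S^3$. The preimage of $e_2$ is a strongly invertible knot $T$. Directing $T$ by the lift of $e_1$ gives the quotient $\alpha$, and directing it by the lift of $e_3$ gives $\beta$. These two directed knots freely generate a free subgroup of $\widetilde{\mathcal C}$.

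### String links

Place a 2-string link in $D^2\times I\subset S^3$. In the complementary ball, add a standard planar H-shaped graph: join the two bottom endpoints to $v_0$, join the two top endpoints to $v_1$, and join $v_0$ to $v_1$ by $e_3$. The result is a theta curve whose edges $e_1,e_2$ contain the two strands.

This construction takes stacking to vertex sum and concordance to cobordism, so it defines a homomorphism $\mathcal C(2)\to\Theta$. It kills $\mathcal P(2)$, since a twist is undone by rotating a vertex about $e_3$.

Every theta curve arises in this way, because a regular neighbourhood of $e_3$ is a ball that meets the graph in a standard H. The first strand is unknotted exactly when $e_1\cup e_3$ is. Hence $\alpha$ and $\beta$ come from $\mathcal C_u(2)$. After multiplying by full twists to make the linking numbers zero, they come from $\mathcal C_0(2)$.

Finally, forgetting all but the first two strands gives a surjection $\mathcal C(n)\to\mathcal C(2)$ that sends $\mathcal P(n)$ into $\mathcal P(2)$. So $\mathcal C(n)/\langle\langle\mathcal P(n)\rangle\rangle$ surjects onto $\Theta$. This proves all the assertions about free subgroups and solvability.

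### The knot $T$ is a trefoil

This last step serves only to name the generators. In the notation of Lemma 2, $g$ is a meridian of $e_1$ and $z=w_0^{-1}w_3=hgh^{-1}ghg^{-1}$ is a meridian of $e_3$. So $\pi_1(S^3\setminus T)$ is the kernel of the map
$$\langle g,h\mid g^2,\ z^2\rangle\to\mathbb Z/2,\qquad g\mapsto1,\quad h\mapsto0 .$$
In $\langle g,h\mid g^2\rangle$, the corresponding kernel is free on $h$ and $k=gh^{-1}g$. We have $z=hkhg$, and hence $z^2=hkh\,(khk)^{-1}$. The conjugate $gz^2g=(khk)^{-1}hkh$ imposes the same relation. Therefore
$$\pi_1(S^3\setminus T)=\langle h,k\mid hkh=khk\rangle .$$
The two trefoils are the only knots with this group [BZ]. ∎
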